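\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\den}{\operatorname{den}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\EE}{\mathbf{E}\,}
\newcommand{\one}{\mathbf{1}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }
\newenvironment{claim}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title[Dense subsets at every temperature]{Computing the partition function for dense subsets of a graph at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{algorithm, partition function, subgraph density, Ising model, derandomization}

\begin{document}

\begin{abstract}
For a graph with $n$ vertices, an integer $1<m\le n$ and a real $\gamma\ge 1$, consider the sum of $\exp\{\gamma m\sigma(S)\}$ over all $m$-subsets $S$ of vertices, where $\sigma(S)$ is the fraction of pairs in $S$ that are edges. We show that a deterministic algorithm approximates this sum within relative error $\epsilon$ in $n^{O(\gamma^2)}\epsilon^{-O(1)}$ time. This answers a question of Barvinok. The earlier algorithms required $\gamma<1$ and took quasi-polynomial time. Under the Exponential Time Hypothesis, $\gamma^2$ cannot be replaced by $\gamma^{2-\delta}$ for any $\delta>0$. We also obtain a deterministic fully polynomial approximation scheme for the Ising model with couplings of order $1/n$, at every temperature and with arbitrary external fields.
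\end{abstract}

\maketitle

\section{Introduction and main results}

\para{(1.1) Dense subsets}
Let $G$ be a simple graph on the vertices $1,\ldots,n$. The \emph{density} $\sigma(S)$ of a set $S$ of $m>1$ vertices is the number of edges inside $S$ divided by $\binom m2$. For $\gamma>0$, which plays the role of the inverse temperature, let
\[
\den_m(G;\gamma)=\sum_{|S|=m}\exp\{\gamma m\sigma(S)\}. \tag{1.1.1}
\]
As $\gamma$ grows, the sum becomes sensitive to ever smaller families of dense subsets.

Barvinok \cite{Ba15} approximated (1.1.1) in $n^{O(\ln m)}$ time for a small absolute constant $\gamma$, and asked whether the same can be done for every fixed $\gamma$. Barvinok and Della Pella \cite{BD20} reached every fixed $\gamma<1$ when $n/m$ is large enough. We show that every fixed $\gamma$ can be handled in \emph{polynomial} time, with no relation between $m$ and $n$.

\para{(1.2) The partition function of cliques}
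For a symmetric $n\times n$ matrix $W=(w_{ij})$ of positive edge weights and a vector $\lambda=(\lambda_i)$ of positive vertex weights, let
\[
P_m(W,\lambda)=\sum_{|S|=m}\ \prod_{i\in S}\lambda_i\prod_{\{i,j\}\subset S,\ i\ne j}w_{ij}.
\]
Our main result is as follows.

\begin{claim}{(1.3) Theorem}
There is a deterministic algorithm which, given $1<m\le n$, real $\gamma\ge1$ and $0<\epsilon<1$, arbitrary positive $\lambda$, and $W$ such that
\[
|\ln w_{ij}|\le\frac{\gamma}{m}\quad\text{for all}\quad i\ne j, \tag{1.3.1}
\]
computes $P_m(W,\lambda)$ within relative error $\epsilon$ in $n^{O(\gamma^2)}\epsilon^{-O(1)}$ time. The implied constants are absolute.
\end{claim}

To get (1.1.1), take $\lambda_i=1$, with $w_{ij}=\exp\{2\gamma/(m-1)\}$ on the edges of $G$ and $w_{ij}=1$ elsewhere. Then (1.3.1) holds with $4\gamma$ in place of $\gamma$. The weights $1\pm\gamma/(m-1)$ of \cite{Ba15} are covered in the same way if $m\ge2\gamma+1$, and smaller $m$ can be handled by enumeration. Note that $\gamma$ may grow with $n$: the time is quasi-polynomial as long as $\gamma$ is bounded by a power of $\ln n$.

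Running times count operations with real numbers, and we omit a factor polynomial in the bit size of the input. Elementary functions, singular value decompositions and roots of monotone functions of one variable are treated as exact. The accuracy needed for convex optimization is discussed in Section 3.5.

The power of $\gamma$ in Theorem 1.3 is the best possible, assuming the Exponential Time Hypothesis (ETH), which says that 3-SAT has no subexponential algorithm.

\begin{claim}{(1.4) Theorem}
Assume ETH and fix $0<\delta<1$. No deterministic algorithm approximates $\ln\den_m(G;\gamma)$ within additive error $m$ in $n^{O(\gamma^{2-\delta})}$ time for all $G$, $m$ and $\gamma\ge1$. This remains so if $m=n/2$ and $n$ is bounded by a fixed power of $\gamma$.
\end{claim}

We prove Theorem 1.4 in Section 4.

\para{(1.5) The idea of the algorithm}
The case $m=n$ is trivial, so let $m<n$. Write $|x|$ for the number of 1s in a 0-1 vector $x$, and let $X=\{x\in\{0,1\}^n:\ |x|=m\}$. Let $b_i=\ln\lambda_i$, and let $L$ be the strictly lower triangular matrix with $L_{ij}=\ln w_{ij}$ for $i>j$. Then
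\[
P_m(W,\lambda)=Z=\sum_{x\in X}e^{H(x)},\quad\text{where}\quad H(x)=\langle b,x\rangle+\langle Lx,x\rangle\quad\text{and}\quad|L_{ij}|\le\frac\gamma m .
\]
For $u\in(0,1)^n$, let $\nu_u$ be the \emph{product measure} on $\{0,1\}^n$ with mean $u$. We call a probability measure on $\{0,1\}^n$ \emph{sequential} if it comes with a procedure that computes, in time polynomial in $n$, the conditional law of $x_k$ given $x_1,\ldots,x_{k-1}$. Product measures are sequential.

We do not use complex zeros. Instead, we bound $e^{H}$ at every point of $X$ by geometric means of product and sequential measures. Such a bound turns out to be enough for a deterministic form of importance sampling.

\begin{claim}{(1.6) Theorem}
Suppose that we are given product measures $\nu_1,\ldots,\nu_M$, sequential measures $Q_1,\ldots,Q_M$ and a real $C>0$ such that
\[
e^{H(x)}\le C\max_{j,k}\sqrt{\nu_j(x)Q_k(x)}\quad\text{for all}\quad x\in X. \tag{1.6.1}
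\]
Then, for any $0<\delta<1$, one can deterministically compute $Z$ within additive error $\delta C$ in time polynomial in $n$, $M$, $\gamma$ and $1/\delta$.
\end{claim}

We prove Theorem 1.6 in Section 2. Most of the work goes into finding the measures, which is done in Section 3.

\begin{claim}{(1.7) Theorem}
One can deterministically construct, in $n^{O(\gamma^2)}$ time, measures and a number $C$ satisfying (1.6.1), with
\[
M=n^{O(\gamma^2)}\quad\text{and}\quad C\le(n+1)e^{\gamma+18}Z .
\]
\end{claim}

Theorem 1.3 follows from Theorems 1.6 and 1.7 with $\delta=\epsilon e^{-\gamma-18}/(n+1)$.

\para{(1.8) Applications}
Fix $a\ge1$ and $0<\delta<1$. Suppose that either all $m$-subsets of $G$ have density at most $\sigma$, or at least a fraction $e^{-am}$ of them have density at least $\sigma+\delta$. For $\gamma=(a+1)/\delta$, the values of (1.1.1) in the two cases differ by a factor of at least $e^m$. Hence we can decide which case holds in $n^{O(a^2/\delta^2)}$ time. The algorithms of \cite{Ba15} and \cite{BD20} give such a test only for $a<\delta$.

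Conditioning on $i\in S$ or on $i\notin S$ produces another sum of the form $P_m(W,\lambda)$ and preserves (1.3.1). We may therefore decide the vertices one by one, always taking the branch with the larger estimated average weight. With $\epsilon=1/(10n)$, this finds in $n^{O(\gamma^2)}$ time an $m$-subset whose weight is at least half of the average.

Finally, consider the Ising partition function
\[
\sum_{z\in\{-1,1\}^n}\exp\Bigl\{\sum_{i<j}J_{ij}z_iz_j+\sum_ih_iz_i\Bigr\},\quad\text{where}\quad|J_{ij}|\le\frac\gamma n \tag{1.8.1}
\]
and $h_i$ are arbitrary reals. Substituting $z_i=2x_i-1$ and summing over $m=|x|$, we approximate (1.8.1) deterministically in $n^{O(\gamma^2)}\epsilon^{-O(1)}$ time.

\para{(1.9) Comparison with results in the literature}
The algorithms of \cite{Ba15} and \cite{BD20} interpolate the logarithm of the partition function in a region free of zeros, and take $n^{O(\ln m-\ln\epsilon)}$ time. The first allows $\gamma=0.06$, or $\gamma=0.18$ if $n\ge4m$ and $m\ge10$ (the journal version has slightly larger constants). The second allows $\gamma<1$ if $n\ge\omega(\gamma)m$. We know of no earlier polynomial or quasi-polynomial algorithm that covers all $m$ and an arbitrary fixed $\gamma$.

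More is known about (1.8.1). Koehler, Lee and Risteski \cite{KLR22} gave a \emph{randomized} polynomial time algorithm for Ising models with boundedly many outlying eigenvalues, and this includes (1.8.1) for fixed $\gamma$. Yi \cite{Yi26} gave a deterministic fully polynomial scheme for (1.8.1) when $h=0$ and the largest eigenvalue of $(J_{ij})$ is below 1 by a fixed margin. Theorem 1.3 removes both of these conditions. Yin and Zhang \cite{YZ26} obtained deterministic fully polynomial schemes for spin systems of unbounded degree at high temperatures. Mean-field methods apply at all temperatures, but approximate only $\ln Z$, with an error that grows with $n$, see \cite{JKR19}.

Several ingredients of our proof are known. Lemma 2.1 is the greedy form of Maurey's lemma \cite{Pi81}. It is used for deterministic counting in \cite{YZ26} and for resampling in particle filters in \cite{LLB15}. Theorem 1.6 can be viewed as a deterministic relative of the theorem of Sinclair and Jerrum \cite{SJ89} that rough counting can be made accurate. Approximating a Gibbs measure by a mixture of product measures is the theme of \cite{El18} and \cite{Au19}. Theorem 1.7 differs from these results in that it is pointwise and constructive, and loses only a polynomial factor. Its proof uses multiplicative weights \cite{AHK12} and Csisz\'ar's inequality for entropy projections \cite{Cs75}.

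It was observed in \cite{BD20} that efficient algorithms are unlikely for $\gamma\gg\ln n$, because they would approximate the highest density of an $m$-subset. For the hardness of that problem under ETH, see \cite{B+17}. Theorem 1.4 starts from a hardness result for cuts in \cite{FLP16}.

\para{(1.10) Open question}
Theorems 1.3 and 1.4 determine the power of $\gamma$, but they leave room for removing the factor $\ln n$ from the bound $\exp\{O(\gamma^2\ln n)\}$. We have not been able to remove it. Can (1.1.1) be approximated in $\exp\{\gamma^{2+o(1)}\}(n/\epsilon)^{O(1)}$ time?

\section{The algorithm}

We start with a way to shorten convex combinations.

\begin{claim}{(2.1) Lemma}
Let $a$ be a convex combination of vectors $a_1,\ldots,a_k$ of norm at most $r$ in a real Hilbert space, and let $N\ge1$ be an integer. There are indices $j_1,\ldots,j_N$ such that
\[
\Bigl\|a-\frac1N\sum_{l=1}^Na_{j_l}\Bigr\|\le\frac{5r}{\sqrt N}.
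\]
Given the coefficients of the combination and all $\langle a_i,a_j\rangle$ within error $r^2/N$, the indices can be found in time polynomial in $k$ and $N$.
\end{claim}

\begin{proof}
Suppose that $j_1,\ldots,j_l$ have been chosen, where $0\le l<N$, and let $z_l=\sum_{i\le l}(a_{j_i}-a)$. The numbers $\langle z_l,a_j-a\rangle$ have weighted average 0, and we know each of them within $4lr^2/N\le4r^2$. Let $j_{l+1}$ be the index with the smallest estimate. Then $\langle z_l,a_{j_{l+1}}-a\rangle\le8r^2$, so $\|z_{l+1}\|^2\le\|z_l\|^2+20r^2$. Hence $\|z_N\|^2\le20Nr^2$.
\end{proof}

\para{(2.2) The value of a prefix}
Let $\nu$ be the average of $\nu_1,\ldots,\nu_M$, let $Q$ be the average of $Q_1,\ldots,Q_M$, and let $R=(\nu+Q)/2$. Put $f(x)=e^{H(x)}/(CM)$ for $x\in X$ and $f(x)=0$ for all other $x\in\{0,1\}^n$. By (1.6.1),
\[
f(x)\le\sqrt{\nu(x)Q(x)}\quad\text{for all}\quad x. \tag{2.2.1}
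\]
After replacing $\delta$ by $\delta/M$, it is enough to compute $\sum_xf(x)$ within additive error $\delta$.

We write $x=(p,q)$, where $p\in\{0,1\}^k$ and $q\in\{0,1\}^{n-k}$. Let $\nu(p)$ and $R(p)$ be the probabilities that $x$ begins with $p$. They are positive and can be computed in time polynomial in $n$ and $M$. Define
\[
v(p)=\frac1{R(p)}\sum_qf(p,q).
\]
We want $v(\emptyset)$, and we can compute $v(x)=f(x)/R(x)$ for words of length $n$. For shorter words,
\[
v(p)=\frac{R(p,0)}{R(p)}v(p,0)+\frac{R(p,1)}{R(p)}v(p,1). \tag{2.2.2}
\]
Although we cannot compute $v(p)$, it is uniformly close to a linear function of a vector whose inner products we can compute.

\begin{claim}{(2.3) Lemma}
Let $1\le k\le n$ and $B\ge1$. There are unit vectors $\phi_p$, $p\in\{0,1\}^k$, and a vector $\psi$ with $\|\psi\|\le B$ in a real Hilbert space, such that
\[
0\le v(p)-\langle\phi_p,\psi\rangle\le\frac{4M}B\quad\text{for all}\quad p.
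\]
Each $\langle\phi_p,\phi_{p'}\rangle$ can be computed within $1/N$ in time polynomial in $n$, $M$, $\gamma$ and $N$.
\end{claim}

\begin{proof}
Let $\nu'(q)$ be the $\nu$-probability that $x$ ends with $q$. Since $\nu$ is an average of $M$ product measures,
\[
\nu(p,q)\le M\nu(p)\nu'(q)\le2MR(p)\nu'(q). \tag{2.3.1}
\]
We have $H(p,q)=H(p,0)+H(0,q)+\langle h(p),q\rangle$, where $h(p)_i=\sum_{j\le k}L_{ij}p_j$ for $i>k$. Let
\[
\alpha(p)=H(p,0)-\ln\bigl(CMB\,R(p)\bigr),\qquad\beta(q)=H(0,q)-\ln\nu'(q),
\]
and let $t(p,q)=\alpha(p)+\langle h(p),q\rangle+\beta(q)$. Then $f(p,q)=BR(p)\nu'(q)e^{t(p,q)}$ on $X$. We compare
\[
v(p)=B\sum_{q:\ (p,q)\in X}\nu'(q)e^{t(p,q)}\quad\text{with}\quad\tilde v(p)=B\sum_{q:\ (p,q)\in X}\nu'(q)e^{-|t(p,q)|}.
\]
The terms with $t(p,q)\le0$ coincide. If $x=(p,q)\in X$ and $t(p,q)>0$, then $f(x)>B\nu(x)/(2M)$ by (2.3.1), and (2.2.1) gives
\[
f(x)\le\frac{\nu(x)Q(x)}{f(x)}\le\frac{2M}BQ(x)\le\frac{4M}BR(x).
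\]
Summing over such $q$ and dividing by $R(p)$, we get $0\le v(p)-\tilde v(p)\le4M/B$.

Consider complex-valued functions of $(j,q,\theta)$. Here $j\in\{0,\ldots,n\}$ carries the counting measure, $q$ has law $\nu'$, and $\theta$ has the standard Cauchy law, so that $\EE e^{\sqrt{-1}\,\theta t}=e^{-|t|}$. With the inner product $\Re\int\phi\overline\psi$, the square integrable functions form a real Hilbert space. Let
\[
\phi_p=\one_{\{j=|p|\}}\,e^{\sqrt{-1}\,\theta(\alpha(p)+\langle h(p),q\rangle)},\qquad
\psi=B\,\one_{\{j+|q|=m\}}\,e^{-\sqrt{-1}\,\theta\beta(q)}.
\]
Then $\|\phi_p\|=1$, $\|\psi\|\le B$ and $\langle\phi_p,\psi\rangle=\tilde v(p)$.

The inner product $\langle\phi_p,\phi_{p'}\rangle$ is 0 if $|p|\ne|p'|$, and otherwise equals
\[
\sum_q\nu'(q)\exp\bigl\{-\bigl|\alpha(p)-\alpha(p')+\langle h(p)-h(p'),q\rangle\bigr|\bigr\}.
\]
Rounding the coordinates of $h(p)-h(p')$ to multiples of $1/(nN)$ changes this sum by at most $1/N$. The rounded linear form in $q$, and each of its partial sums, takes $O(\gamma n^3N)$ values. We compute its law under each of the $M$ product measures by adding one coordinate at a time.
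\end{proof}

\para{(2.4) Proof of Theorem 1.6}
Let $B=8nM/\delta$ and $N=\lceil(10nB/\delta)^2\rceil$. We construct probability measures $\mu_k$ on $\{0,1\}^k$, each with at most $N$ atoms. We start with the unit mass $\mu_0$ at the empty word. Given $\mu_{k-1}$, let
\[
\mu_k^+(p,a)=\mu_{k-1}(p)\frac{R(p,a)}{R(p)}\quad\text{for}\quad a\in\{0,1\}.
\]
By (2.2.2), the averages of $v$ with respect to $\mu_k^+$ and $\mu_{k-1}$ are equal. We apply Lemma 2.1 to the $\mu_k^+$-average of the vectors $\phi_p$, which has at most $2N$ terms, and let $\mu_k$ be the empirical measure of the $N$ selected words. By Lemma 2.3, the averages of $v$ with respect to $\mu_k$ and $\mu_k^+$ differ by at most
\[
\frac{4M}B+\frac{5B}{\sqrt N}\le\frac\delta n.
\]
The algorithm outputs the $\mu_n$-average of $f/R$, which is therefore within $\delta$ of $v(\emptyset)=\sum_xf(x)$. Every step takes time polynomial in $n$, $M$, $\gamma$ and $1/\delta$. \qed

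\section{Proof of Theorem 1.7}

\para{(3.1) Definitions}
Let $\Delta=\{y\in[0,1]^n:\ \sum_iy_i=m\}$ be the convex hull of $X$, and let $\Delta^\circ=\Delta\cap(0,1)^n$. For $y\in[0,1]^n$ and $u\in(0,1)^n$, let
\begin{gather*}
\Ent(y)=-\sum_i\bigl(y_i\ln y_i+(1-y_i)\ln(1-y_i)\bigr),\qquad F(y)=H(y)+\Ent(y),\\
D(y\|u)=\sum_i\Bigl(y_i\ln\frac{y_i}{u_i}+(1-y_i)\ln\frac{1-y_i}{1-u_i}\Bigr)\ge0 .
\end{gather*}
For $x\in X$, we have $F(x)=H(x)$ and $D(x\|u)=-\ln\nu_u(x)$.

The \emph{tilt} of $u$ by $h\in\mathbb R^n$ is the vector $u[h]$ with coordinates $u_ie^{h_i}/(1-u_i+u_ie^{h_i})$. We have $u[h][h']=u[h+h']$ and
\[
D(y\|u)-D(y\|u[h])=\langle h,y\rangle-\sum_i\ln\bigl(1-u_i+u_ie^{h_i}\bigr). \tag{3.1.1}
\]
Since $\ln(1+t)\le t$, and $e^t\le1+t+t^2$ for $|t|\le1$, it follows that
\[
D(y\|u)-D(y\|u[h])\ge\langle h,y-u\rangle-\sum_iu_ih_i^2\quad\text{if}\quad\|h\|_\infty\le1. \tag{3.1.2}
\]

We use two seminorms on $\mathbb R^n$, the second of which depends on $u\in\Delta^\circ$:
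\[
\|\xi\|_*=\max\bigl\{\|L\xi\|_\infty,\ \|L^T\xi\|_\infty\bigr\},\qquad
\|\xi\|_u^2=\sum_iu_i\bigl((L\xi)_i^2+(L^T\xi)_i^2\bigr).
\]
Thus $\|\xi\|_u$ is the Euclidean norm of $A_u\xi$, where $A_u$ is the $2n\times n$ matrix made of the rows of $L$ and $L^T$, with the $i$-th row of each multiplied by $\sqrt{u_i}$. Every column of $A_u$ has norm at most $\gamma/\sqrt m$, and
\[
\|\xi\|_*\le\frac\gamma m\|\xi\|_1,\qquad\|\xi\|_u\le\frac\gamma{\sqrt m}\|\xi\|_1,\qquad\|\xi\|_u\le\sqrt{2m}\,\|\xi\|_*. \tag{3.1.3}
\]

We will cover $X$ by a tree of shrinking convex subsets of $\Delta$. First we need the mean-field lower bound, adapted to the constraint $|x|=m$.

\begin{claim}{(3.2) Lemma}
For every $u\in\Delta^\circ$, we have $\ln Z\ge F(u)-\gamma-\ln(n+1)$.
\end{claim}

\begin{proof}
Let $\mu$ be the measure of the largest entropy on $X$ with mean $u$. Since $u$ lies in the relative interior of $\Delta$, the mass $\mu(x)$ is proportional to $\prod_iz_i^{x_i}$ for some $z_i>0$. After scaling all $z_i$ by a common factor, the vector $y$ with $y_i=z_i/(1+z_i)$ lies in $\Delta^\circ$, and $\mu$ is $\nu_y$ conditioned on $X$. If the mean of a sum of independent Bernoulli variables is an integer, then it is a most likely value \cite{Da64}. Hence $\nu_y(X)\ge1/(n+1)$, and the entropy of $\mu$ equals
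\[
\Ent(u)+D(u\|y)+\ln\nu_y(X)\ge\Ent(u)-\ln(n+1).
\]

For $i\ne j$, the covariance of $x_i$ and $x_j$ under $\mu$ is non-positive. This is Newton's inequality $e_{m-2}e_m\le e_{m-1}^2$ for the elementary symmetric polynomials in the remaining variables $z_k$. Since $|x|$ is constant, for each $i$ the absolute values of these covariances sum to the variance of $x_i$, which is at most $u_i$. Therefore, $\EE_\mu H\ge H(u)-\gamma$. By Jensen's inequality, $\ln Z$ is at least $\EE_\mu H$ plus the entropy of $\mu$.
\end{proof}

The next lemma says that a few tilts either make a point $x$ much more likely or locate it accurately.

\begin{claim}{(3.3) Lemma}
Let $u\in\Delta^\circ$, $0<t\le\gamma$, $g>0$ and $J=\lceil4\gamma^2g/(t^2m)\rceil$. In $n^{O(J)}$ time, one can construct a set $Y(u,t,g)\subset\Delta^\circ$ of at most $(4n+1)^J$ points with the following property. For every $x\in X$ there is $y\in Y(u,t,g)$ such that either
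\begin{enumerate}
\item[(a)] $\nu_y(x)\ge e^g\nu_u(x)$, or
\item[(b)] $\|x-y\|_*\le t$ and $D(y\|u)\le3g$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\tau=tm/(2\gamma^2)$. A \emph{step} from $y\in\Delta^\circ$ chooses a row $r$ of $\pm L$ or $\pm L^T$ and moves to $y[\tau r+c\one]$, where $c$ is the real number for which this point lies in $\Delta$. Let $Y(u,t,g)$ consist of the points reachable from $u$ in at most $J$ steps.

Fix $x\in X$ and start at $y=u$. While $\|x-y\|_*>t$ and fewer than $J$ steps have been made, we make a step with a row $r$ such that $\langle r,x-y\rangle>t$. We have $\|\tau r\|_\infty\le1$, so by (3.1.2) the tilt by $\tau r$ increases $\ln\nu_y(x)$ by at least
\[
\tau t-\frac{\tau^2\gamma^2}m=\frac{t^2m}{4\gamma^2}\ge\frac gJ .
\]
The further tilt by $c\one$ does not decrease it. Indeed, by (3.1.1), the logarithm of the probability of $x$ is concave in $c$, and its derivative vanishes when the coordinates sum to $m$.

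Suppose that (a) fails for the last point $y$. Then we stopped after $j<J$ steps, so $\|x-y\|_*\le t$ and $j\tau t\le2g$. We have $y=u[h]$, where $h=\tau(r_1+\cdots+r_j)+c'\one$ for some real $c'$. We apply (3.1.1) at $x$ and at $y$ and subtract. Since $\langle\one,x-y\rangle=0$,
\[
D(y\|u)=\ln\frac{\nu_y(x)}{\nu_u(x)}-\langle h,x-y\rangle\le g+j\tau t\le3g. \qedhere
\]
\end{proof}

Using Lemma 3.3 to branch at each of about $\log_2m$ scales would cost $n^{O(\gamma^2\ln m)}$. The following covering is cheaper at small scales.

\begin{claim}{(3.4) Lemma}
Let $u\in\Delta^\circ$ and $g>0$. There is a set $T(u,g)\subset\mathbb R^{2n}$ of at most
\[
\exp\Bigl\{O\Bigl(\gamma^2+\frac{\gamma^2g}m\ln n\Bigr)\Bigr\}
\]
points such that, whenever $y\in\Delta$ and $D(y\|u)\le g$, the vector $A_u(y-u)$ is within Euclidean distance $\sqrt g/100$ of $T(u,g)$. The set can be constructed in time polynomial in $n$ and in the above bound.
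\end{claim}

\begin{proof}
The inequality $a\ln(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$ gives $\sum_i(\sqrt{y_i}-\sqrt{u_i})^2\le g$. The $i$-th term is at least $(y_i-u_i)/3$ if $y_i\ge4u_i$, and at least $(y_i-u_i)^2/(9u_i)$ otherwise. Splitting the coordinates accordingly, we write $y-u=\xi'+\xi''$, where
\[
\xi'\ge0,\qquad\|\xi'\|_1\le3g,\qquad\sum_i(\xi_i'')^2/u_i\le9g.
\]
Let $\eta=1/1000$. We approximate $A_u\xi'$ and $A_u\xi''$ separately.

The vector $A_u\xi'$ is a convex combination of 0 and the $n$ columns of $3gA_u$. These have norm at most $r=3g\gamma/\sqrt m$. If $r\le\eta\sqrt g$, we approximate $A_u\xi'$ by 0. Otherwise, by Lemma 2.1, it is within $\eta\sqrt g$ of an average of $k=\lceil25r^2/(\eta^2g)\rceil$ of these vectors, and $k\le26r^2/(\eta^2g)$. In both cases, the number of candidates is $\exp\{O(\gamma^2gm^{-1}\ln n)\}$.

Let $\kappa_1\ge\kappa_2\ge\cdots$ be the singular values of $A_u\operatorname{diag}(\sqrt{u_1},\ldots,\sqrt{u_n})$, padded with zeros. Then $\sum_j\kappa_j^2\le\sum_iu_i\gamma^2/m=\gamma^2$. In a basis of left singular vectors, $A_u\xi''$ has coordinates $\kappa_jz_j$, where $\|z\|\le3\sqrt g$. In particular, $\sum_j|\kappa_jz_j|\le3\gamma\sqrt g$. Let $d=\lceil\gamma^2/\eta^2\rceil$, so that $\kappa_j\le\eta$ for $j>d$. We replace the coordinates with $j>d$ by 0 and round the others towards 0 to multiples of $\zeta=3\eta\sqrt{g/d}$. The error is at most $6\eta\sqrt g$. The result is $\zeta$ times a vector in $\mathbb Z^d$ of $\ell^1$-norm at most $\gamma\sqrt d/\eta\le d$. There are at most $2^d\binom{2d}d\le8^d$ such vectors.

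Let $T(u,g)$ consist of the sums of a candidate of each kind. The total error is at most $7\eta\sqrt g$.
\end{proof}

\para{(3.5) Centers of convex sets}
Let $K\subset\Delta$ be a compact convex set. We choose a point $c\in K$ and linearize $H$ at $c$, defining the concave function
\[
\ell(y)=\langle b+Lc+L^Tc,\ y\rangle+\Ent(y).
\]
We call $u\in K\cap\Delta^\circ$ a \emph{center} of $K$ if
\[
\ell(y)+D(y\|u)\le\ell(u)+1\quad\text{for all}\quad y\in K. \tag{3.5.1}
\]
If $K$ meets $\Delta^\circ$, then the maximum point $u^*$ of $\ell$ on $K$ lies in $\Delta^\circ$ and satisfies (3.5.1) without the term $+1$, cf.\ \cite{Cs75}. Indeed,
\[
\ell(y)+D(y\|u^*)=\ell(u^*)+\langle\nabla\ell(u^*),y-u^*\rangle\le\ell(u^*).
\]

Let $\theta=1/(640\gamma m)$. We say that $x\in X$ is \emph{deep in} $K$ if $x+\theta(\Delta-x)\subset K$. By (3.1.3),
\[
\|\xi\|_*\le\frac1{320}\quad\text{and}\quad\|\xi\|_u\le\frac1{320}\quad\text{for all}\quad\xi\in\theta(\Delta-x),\ u\in\Delta^\circ. \tag{3.5.2}
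\]
If some $x$ is deep in $K$, then $K$ contains a ball of radius $\varrho=\theta/n$ in the affine hull of $\Delta$.

Our sets $K$ are cut out of $\Delta$ by $O(\ln(\gamma m))$ explicit seminorm inequalities. For such a set, the ellipsoid method \cite{GLS93} either shows that there is no ball of radius $\varrho$ in $K$, or yields a center, in polynomial time. To see this, first find $c\in K$ with all coordinates in $[\varrho/4,1-\varrho/4]$. For a small $\tau>0$, find $\tilde u\in K$ with $\|\tilde u-u^*\|_\infty\le\tau\varrho/4$, which is possible since $\ell$ is strongly concave. Let $u=(1-\tau)\tilde u+\tau c$. Then $u_i\ge(1-\tau)u_i^*$ and $1-u_i\ge(1-\tau)(1-u_i^*)$, and hence
\[
D(y\|u)\le D(y\|u^*)-n\ln(1-\tau)\quad\text{for all}\quad y.
\]
Also, $\ell(u^*)-\ell(u)\le\tau(\ell(u^*)-\ell(c))+|\ell(u^*)-\ell(\tilde u)|$. Thus (3.5.1) holds for some $\tau$ with polynomially many digits.

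\begin{claim}{(3.6) Lemma}
Let $u$ be a center of $K$, and suppose that $\|y-y'\|_*\le\rho$ for all $y,y'\in K$.
\begin{enumerate}
\item[(1)] For all $x\in K\cap X$,
\[
H(x)\le F(u)+1+4\rho m+\ln\nu_u(x).
\]
\item[(2)] Suppose that $\rho\le1/16$, and let $d(K)=\max_{y,y'\in K}\|y-y'\|_u^2$. Then
\[
F(y)\le F(u)+1+8d(K)-\tfrac12D(y\|u)\quad\text{for all}\quad y\in K.
\]
Moreover, there is an explicit sequential measure $Q_K$ such that
\[
H(x)\le F(u)+1+8d(K)+\tfrac12\ln\nu_u(x)+\tfrac12\ln Q_K(x)\quad\text{for all}\quad x\in K\cap X.
\]
\end{enumerate}
\end{claim}

\begin{proof}
Let $h(y)=L(y-c)+L^T(u-c)$. Since $H(y)-H(u)=\langle b+Ly+L^Tu,\ y-u\rangle$, we have
\[
F(y)-F(u)=\ell(y)-\ell(u)+\langle h(y),y-u\rangle .
\]
By (3.5.1),
\[
F(y)\le F(u)+1-D(y\|u)+\langle h(y),y-u\rangle\quad\text{for}\quad y\in K. \tag{3.6.1}
\]
Part (1) follows, because $\|h(y)\|_\infty\le2\rho$ and $\|y-u\|_1\le2m$.

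In Part (2), we have $\|2h(y)\|_\infty\le1$ and $\sum_iu_ih(y)_i^2\le4d(K)$. Applying (3.1.2) to the tilt by $2h(y)$, we get
\[
\langle h(y),y-u\rangle\le\tfrac12D(y\|u)-\tfrac12D\bigl(y\,\|\,u[2h(y)]\bigr)+8d(K).
\]
Together with (3.6.1), this gives
\[
F(y)\le F(u)+1+8d(K)-\tfrac12D(y\|u)-\tfrac12D\bigl(y\,\|\,u[2h(y)]\bigr). \tag{3.6.2}
\]
Dropping the last term proves the first inequality.

Since $L$ is strictly lower triangular, the $i$-th coordinate of $u[2h(x)]$ depends only on $x_1,\ldots,x_{i-1}$. We take it as the conditional probability that $x_i=1$. This defines a sequential measure $Q_K$ with $\ln Q_K(x)=-D(x\,\|\,u[2h(x)])$. The second inequality is (3.6.2) with $y=x$.
\end{proof}

\para{(3.7) Proof of Theorem 1.7}
We build a tree of convex subsets of $\Delta$. For each node $K$ we compute a center $u$ as in Section 3.5, and we discard $K$ if it is shown to contain no ball of radius $\varrho$. There are two kinds of nodes.

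A \emph{coarse node} $K$ has a label $\rho>1/16$, and its diameter in $\|\cdot\|_*$ is at most $\rho$. The root is $\Delta$, with $\rho=2\gamma$, cf.\ (3.1.3). We let $Y_K=Y(u,\rho/5,4\rho m)$. The children of $K$ are the sets
\[
\{y'\in K:\ \|y'-y\|_*\le\rho/4\}\quad\text{for}\quad y\in Y_K .
\]
They are coarse nodes with label $\rho/2$ if $\rho/2>1/16$, and fine nodes with label $s=m$ otherwise.

A \emph{fine node} $K$ has a label $s\ge1$, and its diameter in $\|\cdot\|_*$ is at most $1/16$. If $s<2$, then $K$ is a leaf and $Y_K=\{u\}$. Otherwise, we let $Y_K=Y\bigl(u,\frac1{20}\sqrt{s/m},18s\bigr)$. The children of $K$ are then the fine nodes
\[
\{y'\in K:\ \|A_u(y'-u)-a\|\le\sqrt s/6\}\quad\text{for}\quad a\in T(u,54s),
\]
with label $s/2$. The sets $Y_K$ of fine nodes are not used for branching.

Let $\Phi$ be the largest value of $F(u)$ over the centers of all nodes, and let $C=e^{\Phi+18}$. By Lemma 3.2, $C\le(n+1)e^{\gamma+18}Z$. Our product measures are the $\nu_y$ with $y\in Y_K$, over all nodes $K$. Our sequential measures are these same product measures, together with the $Q_K$ for all fine nodes $K$. We repeat entries to make the two lists equally long.

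\smallskip\noindent\emph{The size of the tree.}
At a coarse node, Lemma 3.3 is used with $J=\lceil400\gamma^2/\rho\rceil$. These numbers sum to $O(\gamma^2)$ along a branch, so there are $n^{O(\gamma^2)}$ coarse nodes and fine nodes with label $m$. By Lemma 3.4, a fine node with label $s=2^{-j}m$ has at most $\exp\{O(\gamma^2+2^{-j}\gamma^2\ln n)\}$ children. The product of these bounds over $0\le j\le\log_2m$ is $n^{O(\gamma^2)}$. At a fine node, Lemma 3.3 is used with $J=O(\gamma^2)$. Hence both $M$ and the time of the construction are $n^{O(\gamma^2)}$.

\smallskip\noindent\emph{The diameters of fine nodes.}
We prove by induction that every fine node $K$, with label $s$ and center $u$, satisfies
\[
d(K)\le s+\tfrac18\bigl(\Phi-F(u)\bigr). \tag{3.7.1}
\]
For $s=m$, this follows from (3.1.3). Suppose that (3.7.1) holds for $K$. Since $s\ge1$,
\[
F(u)+1+8d(K)\le\Phi+9s. \tag{3.7.2}
\]
Let $K'$ be a child of $K$, with center $u'$. Since $u'\in K$, Part (2) of Lemma 3.6 and (3.7.2) give
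\[
D(u'\|u)\le2\bigl(\Phi-F(u')\bigr)+18s.
\]
Let $\xi$ be the difference of two points of $K'$. Then $\|\xi\|_u^2\le s/9$ and $\|\xi\|_*\le1/16$. The numbers $h_i=128\bigl((L\xi)_i^2+(L^T\xi)_i^2\bigr)$ lie in $[0,1]$, so (3.1.2) gives $\langle h,u'\rangle\le D(u'\|u)+2\langle h,u\rangle$. Dividing by 128, we obtain
\[
\|\xi\|_{u'}^2\le\frac{D(u'\|u)}{128}+2\|\xi\|_u^2\le\frac{\Phi-F(u')}{64}+\Bigl(\frac9{64}+\frac29\Bigr)s\le\frac s2+\frac{\Phi-F(u')}8 .
\]
This is (3.7.1) for $K'$.

\smallskip\noindent\emph{The bound (1.6.1).}
Fix $x\in X$. It is deep in the root. We show that if $x$ is deep in a node $K$, then either (1.6.1) holds at $x$, or $x$ is deep in a child of $K$. Such a child is not discarded, and the tree is finite, so this will complete the proof.

Let $K$ be coarse, and let $y\in Y_K$ be the point given by Lemma 3.3. In case (a), Part (1) of Lemma 3.6 gives $H(x)\le\Phi+1+\ln\nu_y(x)$. This implies (1.6.1), since $\nu_y$ is on both lists. In case (b), we have $\|x-y\|_*\le\rho/5$. Since $\rho/5+1/320\le\rho/4$, it follows from (3.5.2) that $x$ is deep in the child defined by $y$.

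Let $K$ be fine. By Part (2) of Lemma 3.6 and (3.7.2),
\[
H(x)\le\Phi+9s+\tfrac12\ln\nu_u(x)+\tfrac12\ln Q_K(x).
\]
If $K$ is a leaf, then $9s<18$ and (1.6.1) holds. Otherwise, let $y\in Y_K$ be the point given by Lemma 3.3. In case (a), we have $9s+\frac12\ln\nu_u(x)\le\frac12\ln\nu_y(x)$, and again (1.6.1) holds. In case (b), we have $D(y\|u)\le54s$, and $\|x-y\|_u\le\sqrt{2s}/20$ by (3.1.3). By Lemma 3.4, there is $a\in T(u,54s)$ such that
\[
\|A_u(x-u)-a\|\le\frac{\sqrt{2s}}{20}+\frac{\sqrt{54s}}{100}\le\frac{\sqrt s}6-\frac1{320}.
\]
By (3.5.2), $x$ is deep in the child defined by $a$. \qed

\para{(3.8) Remark}
Summing (2.2.1) over $x$ gives $Z\le CM$. With Lemma 3.2, we conclude that $\ln Z$, the computed number $\Phi$ and the mean-field value $\max_{\Delta}F$ all agree within $O(\gamma^2\ln n)$.

\section{Proof of Theorem 1.4}

\para{(4.1) Cuts in regular graphs}
For a 5-regular graph $\Gamma$ on the vertices $1,\ldots,N$, let $\kappa(\Gamma)$ be the largest fraction of its edges that lie in a cut. We use the following result, which is Theorem 6.1 in the arXiv version of \cite{FLP16}. There are constants $0\le\kappa_0<\kappa_1\le1$ such that, assuming ETH, for no $\delta'>0$ can one distinguish $\kappa(\Gamma)\le\kappa_0$ from $\kappa(\Gamma)\ge\kappa_1$ in $2^{N^{1-\delta'}}$ time.

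We will encode $\kappa(\Gamma)$ in the highest density of a subset, at the scale $1/\sqrt N$. Define the increasing function
\[
\varphi(\kappa)=\sqrt{\frac2\pi\Bigl(1+\frac5{64}(2\kappa-1)\Bigr)}.
\]

\begin{claim}{(4.2) Lemma}
Fix $\eta>0$. Given $\Gamma$ with $N$ large enough, one can construct in polynomial time a set $\Omega$ and signs $\xi_i(\omega)\in\{-1,1\}$, for $1\le i\le N$ and $\omega\in\Omega$, such that
\[
a=\max_{z\in\{-1,1\}^N}\ \frac1{|\Omega|\sqrt N}\sum_{\omega\in\Omega}\Bigl|\sum_{i=1}^Nz_i\xi_i(\omega)\Bigr|
\]
differs from $\varphi(\kappa(\Gamma))$ by at most $\eta$.
\end{claim}

\begin{proof}
Give each vertex eight slots, five of which correspond to its edges. For each edge, put a random sign in its slot at one endpoint and the opposite sign in its slot at the other. Fill the remaining slots with random signs, and let $\xi_i$ be the sign in a random slot of $i$. All choices are uniform and independent. We use $O(N)$ random bits, and each $\xi_i$ depends on 11 of them.

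We have $\EE\xi_i=0$. For $i\ne j$, we have $\EE\xi_i\xi_j=-1/64$ if $\{i,j\}$ is an edge and $\EE\xi_i\xi_j=0$ otherwise. If $z$ cuts a fraction $\kappa$ of the $5N/2$ edges, then $U_z=N^{-1/2}\sum_iz_i\xi_i$ has variance $1+\frac5{64}(2\kappa-1)$. A centered normal variable $U$ of this variance has $\EE|U|=\varphi(\kappa)$.

The joint cumulant of $\xi_{i_1},\ldots,\xi_{i_l}$ vanishes unless $i_1,\ldots,i_l$ induce a connected subgraph of $\Gamma$. Hence the $l$-th cumulant of $U_z$ is $O_l(N^{1-l/2})$. Consequently, each fixed moment of $U_z$ differs from that of $U$ by $o(1)$ as $N\to\infty$, uniformly in $\Gamma$ and $z$.

There are $l$ and $\eta'>0$, depending only on $\eta$, with the following property. If the first $l$ moments of a random variable are within $\eta'$ of those of a centered normal variable with variance in $[1/2,2]$, then the two expected absolute values are within $\eta$. Indeed, otherwise a sequence of counterexamples would have a subsequence converging to a normal law in all moments. It would then converge in distribution and, having bounded second moments, also in expected absolute value.

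Now replace the random bits by $11l$-wise independent bits on a uniform sample space $\Omega$ of size $N^{O(l)}$, which can be constructed in polynomial time \cite{ABI86}. The first $l$ moments of each $U_z$ do not change. Hence $\EE|U_z|$ is within $\eta$ of $\varphi(\kappa)$ for every $z$, and it remains to take the maximum over $z$.
\end{proof}

\para{(4.3) Proof of Theorem 1.4}
We apply Lemma 4.2 with $\eta=(\varphi(\kappa_1)-\varphi(\kappa_0))/3$. The possible values of $a$ in the two cases of Section 4.1 are then separated by a gap of length $\eta$.

Let $G$ be the bipartite graph each of whose sides is a copy of $\Omega\times\{1,\ldots,N\}\times\{-1,1\}$. A left vertex $(\omega,i',\alpha)$ and a right vertex $(\omega',i,\beta)$ are adjacent if $\alpha\beta\xi_i(\omega)=1$. Let $m=2N|\Omega|$, so that $n=2m$.

Let $S$ consist of $m_1$ left and $m_2$ right vertices, where $m_1+m_2=m$. Let $y_\omega$ be the sum of the signs $\alpha$ over the left vertices of $S$ with first coordinate $\omega$. Let $z_i$ be the sum of the signs $\beta$ over the right vertices of $S$ with second coordinate $i$. Then $|y_\omega|\le N$ and $|z_i|\le|\Omega|$, and the number of edges inside $S$ is
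\[
\frac{m_1m_2}2+\frac12\sum_{\omega,i}\xi_i(\omega)y_\omega z_i\ \le\ \frac{m^2}8+\frac12N^{3/2}|\Omega|^2a=\frac{m^2}8\Bigl(1+\frac a{\sqrt N}\Bigr).
\]
Equality is attained. Indeed, we can realize any $y_\omega=\pm N$ and $z_i=\pm|\Omega|$ by taking one vertex from each pair that differs only in the last coordinate, and then $m_1=m_2=m/2$. Thus the highest density of an $m$-subset is
\[
\sigma^*=\frac m{4(m-1)}\Bigl(1+\frac a{\sqrt N}\Bigr).
\]
Since there are at most $2^{2m}$ subsets,
\[
\gamma m\sigma^*\le\ln\den_m(G;\gamma)\le\gamma m\sigma^*+2m\ln2 .
\]

Let $\gamma=\lceil16\sqrt N/\eta\rceil$. The possible values of $\gamma m\sigma^*$ in the two cases are separated by a gap of length at least $4m$. Hence an approximation of $\ln\den_m(G;\gamma)$ within $m$ decides which case holds. We have $n=N^{O(1)}=\gamma^{O(1)}$, so the running time $n^{O(\gamma^{2-\delta})}$ is $\exp\{O(N^{1-\delta/2}\ln N)\}$. By Section 4.1, this contradicts ETH. \qed

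\end{document}
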